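\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,text={173mm,216mm},centering]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\xb}{\bar x}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\PT}{\mathfrak C}

\title{\bfseries Collinear limits to all orders\\ from the sub-leading term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The expansion of tree-level gluon amplitudes around two adjacent collinear momenta is studied to all orders. We show that it is fixed, linearly and universally, by its first two terms. For any multiplicity, dimension and polarizations, each coefficient is given by explicit differential operators acting on the $(n-1)$-gluon amplitude and on $n-5$ residues of the sub-leading coefficient. These residues can all be read off at the symmetric momentum split. An analogous expansion holds for gravitons. We also revisit the Cachazo-He-Yuan (CHY) representation of the sub-leading term. The non-degenerate solutions of the scattering equations, which have so far been discarded, contribute to it for all $n\geq 6$. We give the complete formula for equal polarizations and show that in six or more dimensions no collinear kernel on the $(n-1)$-punctured sphere can replace it. The Stieberger-Taylor relations are unaffected.
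\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The singularities of a tree-level amplitude are governed by amplitudes with fewer legs. The best known instance is the collinear limit, in which two adjacent gluons of a color-ordered amplitude approach the momenta $xp$ and $(1-x)p$. If $\eps$ measures the angle between them, one has
\be\label{laurent}
\cA_n=\frac1\eps\,\cA_n^{(-1)}+\cA_n^{(0)}+\eps\,\cA_n^{(1)}+\ldots\,,\qquad
\cA_n^{(-1)}=\sum_h \mathrm{Split}_{-h}\;\cA_{n-1}(p^h,3,\ldots,n)\,,
\ee
with splitting functions that do not depend on the remaining, hard, legs \cite{MP}. We ask how much new information each of the further terms carries.

A good deal is known about the sub-leading term $\cA_n^{(0)}$. Stieberger and Taylor related certain sums of these coefficients to Einstein-Yang-Mills (EYM) amplitudes with one graviton \cite{ST,STdisk}. Nandan, Plefka and Wormsbecher \cite{NPW} approached the problem through the CHY formula \cite{CHY}. For equal helicities they proposed
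\be\label{NPWformula}
\cA_n^{(0)}\stackrel{?}{=}\int d\mu_{n-1}\;\cK\;\mathcal I^{\text{Yang-Mills}}_{n-1}\,,
\ee
with a universal kernel $\cK$. Their derivation keeps only those solutions of the scattering equations in which the two collinear punctures collide, a step they supported numerically. Czakon, Eschment and Schellenberger \cite{CES} obtained the sub-leading term of massless QCD amplitudes as a partial fraction in $x$ with residues built from lower-point amplitudes. Recently Dong and Stieberger gave recursions for $\cA_n^{(0)}$ in any dimension and for any polarizations \cite{DS1}. They also reconstructed it from one-graviton amplitudes and their string corrections, at $x=\frac12$ and through nine points in \cite{DS2}, and by an explicit inversion in \cite{DS3}.

Less is known about the higher terms. In the four-dimensional MHV sector the complete expansion has been derived from the twistor string \cite{ABCS} and from inverse soft recursion \cite{RSSW}. Outside this sector multi-particle poles appear, and their treatment was left open in \cite{RSSW}.

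In this work we determine all terms of \eqref{laurent}, for all polarizations and in any dimension $D\geq4$. As a function of $x$, the coefficient $\cA_n^{(0)}$ has $n-5$ multi-particle poles. Their residues $\cR_4,\ldots,\cR_{n-2}$ are functions of $(n-1)$-point kinematics. Our main result is the identity
\be\label{intromain}
\cA_n=S\,\cA_{n-1}(\Phi_{n-1})+\cA_{n-1}(\Phi_3)+\sum_{j=4}^{n-2}\frac{\cR_j(\Phi_j)}{X_j}\,,
\ee
valid at finite $\eps$. Here $S$ is the soft factor and $X_j=(p_1+p_{j+1}+\ldots+p_n)^2$. The $\Phi_j$ are explicit $(n-1)$-point configurations whose momenta all tend to $(p,p_3,\ldots,p_n)$ as $\eps\to0$. It follows that
\be\label{introops}
\cA_n^{(l)}=\mathcal D_l\,\cA_{n-1}+\sum_{j=4}^{n-2}\mathcal D_{l,j}\,\cR_j\,,
\ee
where $\mathcal D_l$ and $\mathcal D_{l,j}$ are universal linear differential operators of order at most $l+1$ and $l$. Thus no new process-dependent function enters after the sub-leading order. Moreover, the $\cR_j$ are already determined by $\cA_n^{(0)}$ at $x=\frac12$.

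The derivation starts from on-shell recursion on the collinear pair \cite{BCFW,AHK}, and the first two terms of \eqref{intromain} are the familiar three-point terms of that recursion. The step which to our knowledge is new concerns the multi-particle terms. We rotate the two sides of each channel independently within the little group of the exchanged gluon, until the pair is exactly collinear. This turns each term into a value of $\cR_j$.

We also settle the status of \eqref{NPWformula}, which is quoted as an established representation in \cite{DS1,DS2}. Its right-hand side has no multi-particle poles in $x$, and it is incomplete for every $n\geq6$. We prove the count of solutions observed in \cite{NPW}, confirm their kernel as the contribution of the colliding punctures, and supply the missing term. This term carries all the residues $\cR_j$.

The paper is organized as follows. Section two fixes the kinematics and classifies the solutions of the scattering equations. Section three treats the first two orders, including the complete CHY formula. In section four we derive \eqref{intromain} and its consequences, and in section five we turn to gravitons. Section six explains why the Stieberger-Taylor relations survive, and section seven concludes. The expansion of the Pfaffian is given in the appendix.

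\section{Collinear kinematics and the scattering equations}

\subsection{Kinematic definitions}

Let $n\geq5$. We take null vectors $p,r$ with $2p\cdot r=1$, and vectors $k,e_1,e_2$ orthogonal to both. With $\xb=1-x$ the collinear pair is
\be\label{kin}
\begin{aligned}
p_1&=x\,p+\eps\,k+\xb\,s\,r\,,&\qquad \ve_1&=e_1-\frac{2\eps\,e_1\cdot k}{x}\,r\,,\\
p_2&=\xb\,p-\eps\,k+x\,s\,r\,,& \ve_2&=e_2+\frac{2\eps\,e_2\cdot k}{\xb}\,r\,,
\end{aligned}
\qquad\quad s=s_{12}=-\frac{\eps^2k^2}{x\xb}\,.
\ee
Up to the normalization of $k$ and $r$ this is the path used in \cite{ST,NPW,DS1}. We note that
\be\label{products}
\ve_1\cdot p_2=-\frac{\eps\,e_1\cdot k}{x}\,,\qquad
\ve_2\cdot p_1=\frac{\eps\,e_2\cdot k}{\xb}\,,\qquad
\ve_1\cdot\ve_2=e_1\cdot e_2\,.
\ee
The hard legs $3,\ldots,n$ may be any on-shell family that depends analytically on $s$ and has total momentum $-p-sr$. They therefore move only at order $\eps^2$. The kinematic data are taken to be generic throughout.

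We strip off the coupling and normalize amplitudes such that on a massless pole they factorize as $\sum_h\cA_L\cA_R/X$. On a two-particle pole the legs $a,b$ fuse into one leg with polarization $V(a,b)/s_{ab}$, where
\be\label{vertex}
V(a,b)=(\ve_a\cdot\ve_b)(p_a-p_b)+2(\ve_a\cdot p_b)\,\ve_b-2(\ve_b\cdot p_a)\,\ve_a\,.
\ee
The symbol $\simeq$ denotes equality of polarizations up to a multiple of the momentum of their leg.

\subsection{CHY formula}

The color-ordered amplitude is a sum over the solutions of $f_a=\sum_{b\neq a}s_{ab}/\sigma_{ab}=0$ \cite{CHY,DG1},
\be\label{CHYformula}
\cA_n=\int d\mu_n\;\PT_n\,\Pf'\Psi_n
=c_n\sum_{\text{solutions}}\frac{(\sigma_{34}\sigma_{45}\sigma_{53})^2\;\PT_n\,\Pf'\Psi_n}
{\det(\partial f_a/\partial\sigma_b)_{a,b\neq3,4,5}}\,.
\ee
Here $c_n$ is a constant, $\sigma_{ab}=\sigma_a-\sigma_b$ and $\PT_n=1/(\sigma_{12}\sigma_{23}\cdots\sigma_{n1})$. We label the rows of the antisymmetric matrix $\Psi_n$ by $p_1,\ve_1,\ldots,p_n,\ve_n$. The entry for a vector $v$ of leg $a$ and a vector $v'$ of leg $b\neq a$ is $2v\cdot v'/\sigma_{ab}$, and the entry $(p_a,\ve_a)$ is $\sum_{b\neq a}2\ve_a\cdot p_b/\sigma_{ab}$. The prime deletes the rows and columns $p_3,p_4$ and divides by $\sigma_{34}$. There are never more than $(n-3)!$ isolated solutions, and for generic invariants there are exactly that many, all simple \cite{CHYcount,DG2}.

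Whenever we use \eqref{CHYformula} we treat the invariants as free of Gram conditions. The results extend by continuity to any configuration in lower dimension for which the solutions described next stay simple. We use the abbreviations
\be
Y_v(\sigma)=\sum_{b=3}^n\frac{2v\cdot p_b}{\sigma-\sigma_b}\,,\qquad F=Y_p\,,\qquad t_b=2p\cdot p_b\,,\qquad
\cP_i=\sum_{b=3}^n\frac{t_b}{(\rho-\sigma_b)^i}\,.
\ee

\subsection{Degenerate and non-degenerate solutions}\label{sec:solutions}

At $\eps=0$ the equations for the pair read $F(\sigma_1)=F(\sigma_2)=0$. We call a solution degenerate if $\sigma_1=\sigma_2=\rho$. These are precisely the solutions for the $n-1$ momenta $p,p_3,\ldots,p_n$.

\paragraph{Counting at $\eps=0$.}
We follow the soft-limit argument of \cite{CHYcount}. Rescale $t_b\to\delta\,t_b$, adjust the hard invariants to conserve momentum, and divide the equations of the pair by $\delta$. At $\delta=0$ the hard punctures solve the $(n-2)$-point equations, which have $(n-5)!$ simple solutions. For each of them the numerator of $F$ is a generic polynomial of degree $n-4$, since $\sum_bt_b=0$ is the only constraint on the $t_b$. Each of $\sigma_1,\sigma_2$ may be any of its simple roots.

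The Jacobian is block triangular and invertible, so all these solutions persist at small $\delta$ and hence for generic invariants. Choosing the same root twice gives the $(n-4)!$ degenerate solutions, with $F'(\rho)=-\cP_2\neq0$. Choosing different roots gives $(n-5)(n-4)!$ simple non-degenerate solutions.

\paragraph{Turning on $\eps$.}
The non-degenerate solutions deform analytically. Near a degenerate one we place $\rho$ at the momentum-weighted mean of the two punctures,
\be
\sigma_1=\rho+\xb\,\xi\,,\qquad \sigma_2=\rho-x\,\xi\,,\qquad f_+=f_1+f_2\,,\qquad f_-=\xb f_1-xf_2\,.
\ee
We write $\cO(m)$ for terms of order $\eps^m$ when $\xi$ is counted as order $\eps$. With this choice of $\rho$ all first-order terms cancel in $f_+$ and in the hard equations. Up to $\cO(2)$ these are therefore the $(n-1)$-point equations. The remaining equation is $g=\xi f_-=0$, where
\be\label{g}
g=s+\eps\,\xi\,Y_k+x\xb\,\xi^2F'
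+(\xb-x)\,\xi\left[\tfrac12x\xb\,\xi^2F''+\eps\,\xi\,Y_k'+s\,Y_r\right]+\cO(4)\,,
\ee
with all functions evaluated at $\rho$.

For $\xi=\eps\,\xi_1$ the leading part of $g/\eps^2$ is a quadratic in $\xi_1$. Its roots are non-zero, and they are distinct because $Y_k^2+4k^2F'\neq0$ for generic $k$. By the implicit function theorem each degenerate solution splits into two simple ones, and $\rho$ and the hard punctures move only at order $\eps^2$. Since
\be
2(n-4)!+(n-5)(n-4)!=(n-3)!\,,
\ee
there are no other isolated solutions. This proves the pattern found numerically for $n\leq8$ in \cite{NPW}.

\section{The leading and sub-leading orders}

\subsection{Poles in the momentum fraction}\label{sec:poles}

The leading term comes from the diagrams with the propagator $1/s$. Inserting \eqref{kin} into \eqref{vertex} shows that $\cA_n^{(-1)}$ is the $(n-1)$-gluon amplitude in which leg $p$ has the polarization
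\be\label{estar}
e_*=\frac{2}{k^2}\Big[\xb\,(e_1\cdot k)\,e_2+x\,(e_2\cdot k)\,e_1-x\xb\,(e_1\cdot e_2)\,k\Big]\,.
\ee
The planar channels that separate leg 1 from leg 2 are
\be
X_j=(p_1+K_j)^2\,,\qquad K_j=p_{j+1}+\ldots+p_n\,,\qquad K_j'=p_3+\ldots+p_j\,,\qquad 3\leq j\leq n-1\,.
\ee
At $\eps=0$ one has $X_j=\xb K_j^2+xK_j'^{\,2}$, which vanishes at
\be\label{xj}
x_j=\frac{K_j^2}{K_j^2-K_j'^{\,2}}\,.
\ee
The two-particle channels give $x_3=1$ and $x_{n-1}=0$. For the other $n-5$ channels we define
\be\label{Rdef}
\cR_j=\lim_{x\to x_j}\big(\xb K_j^2+xK_j'^{\,2}\big)\,\cA_n^{(0)}\,,\qquad 4\leq j\leq n-2\,.
\ee

These residues factorize, as found in \cite{CES}. We recall why. The diagrams with the propagator $1/s$ add up to a two-particle current times a hard current that depends only on $s$. At each order in $\eps$ this is a Laurent polynomial in $x$ and $\xb$, so it does not contribute to \eqref{Rdef}. All other diagrams are regular at $\eps=0$. The $x_j$ are distinct, so only the propagator $1/X_j$ is singular at $x_j$. The diagrams containing it add up to a product of two conserved on-shell currents. Hence
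\be\label{Rfact}
\cR_j=\sum_h\cA(j+1,\ldots,n,1,-I^{-h})\;\cA(I^h,2,3,\ldots,j)\,,
\ee
evaluated at $p_1=x_jp$, $p_2=\xb_jp$ and $I=K_j+x_jp$, with polarizations $e_1,e_2$ for the pair. Thus $\cR_j$ depends only on the $n-1$ momenta $p,p_3,\ldots,p_n$, on the hard polarizations, and on $e_1,e_2$ modulo $p$.

\subsection{The complete CHY formula for equal polarizations}

Let $e_1=e_2=e$ with $e^2=0$, and put $E=Y_e$ and $w=\eps\,e\cdot k$. The integrand is regular on the non-degenerate solutions. They contribute $\cN+\cO(\eps)$, where
\be\label{Ndef}
\cN=\int_{\sigma_1\neq\sigma_2}d\mu_n\;\PT_n\,\Pf'\Psi_n\,\Big|_{p_1=xp,\;p_2=\xb p,\;\ve_1=\ve_2=e}\,.
\ee
On the degenerate solutions we need three building blocks.

\paragraph{Jacobian.}
The linear maps $(\sigma_1,\sigma_2)\to(\rho,\xi)$ and $(f_1,f_2)\to(f_+,f_-)$ both have determinant $-1$. The $\xi$-derivatives of $f_+$ and of the hard equations are $\cO(1)$, that is, of order $\eps$. So are the derivatives of $f_-$ with respect to the other punctures. Up to a relative error of order $\eps^2$, the determinant in \eqref{CHYformula} is therefore the $(n-1)$-point determinant times $\partial_\xi f_-=\partial_\xi g/\xi$.

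\paragraph{Parke-Taylor factor.}
Here
\be
\xi\,\PT_n=\PT_{n-1}\big(1+B\,\xi\big)+\cO(2)\,,\qquad B=\frac{\xb}{\sigma_{n\rho}}+\frac{x}{\sigma_{\rho3}}\,.
\ee

\paragraph{Pfaffian.}
In the appendix we show that
\be\label{Pfexp}
\Pf'\Psi_n=\left[-\frac{2w}{x\xb\,\xi}+E+(\xb-x)\Big(\xi E'-\frac{2w}{x\xb}\,Y_r\Big)\right]\Pf'\Psi_{n-1}+\cO(2)\,.
\ee

\medskip
Let $h(\xi)$ be $1+B\xi$ times the square bracket in \eqref{Pfexp}, and truncate $g$ as in \eqref{g}. Each $(n-1)$-point solution is then weighted by $c_n/c_{n-1}$ times the sum of $h/\partial_\xi g$ over the two small roots of $g$. Since $\partial_\xi g$ is of order $\eps$, the neglected terms are of order $\eps$. For a small circle $\gamma$ of fixed radius around $\xi=0$ we have
\be
\sum_{\text{roots}}\frac{h}{\partial_\xi g}=-\Res_{\xi=0}\frac hg+\oint_\gamma\frac{d\xi}{2\pi i}\,\frac hg\,.
\ee
The first term equals $2w/(x\xb s)$. The second is analytic in $\eps$ and may be evaluated at $\eps=0$, where it is the residue at a double pole. This gives
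\be
\sum_{\text{roots}}\frac{h}{\partial_\xi g}=-\frac{2e\cdot k}{\eps\,k^2}
+\frac1{x\xb F'}\left[BE+(\xb-x)\Big(E'-\frac{EF''}{2F'}\Big)\right]+\cO(\eps)\,.
\ee
Comparison with \eqref{estar} fixes $c_n=-c_{n-1}$. Using $F'=-\cP_2$ and $F''=2\cP_3$ we arrive at
\be\label{complete}
\boxed{\;\cA_n^{(0)}=\int d\mu_{n-1}\;\cK\;\PT_{n-1}\,\Pf'\Psi_{n-1}\;+\;\cN\;}
\ee
with
\be\label{kernel}
\cK=\frac{E}{\cP_2}\Big(\frac1{x\,\sigma_{n\rho}}+\frac1{\xb\,\sigma_{\rho3}}\Big)
+\frac{\xb-x}{x\xb\,\cP_2}\Big(E'+\frac{E\,\cP_3}{\cP_2}\Big)\,.
\ee
In the notation of \cite{NPW} one has $E=-C_{pp}$ and $E'=C^{(2)}_{pp}$. Up to their normalization factor $1/\sqrt2$, \eqref{kernel} is their kernel.

\subsection{The non-degenerate solutions cannot be dropped}\label{sec:nogo}

The first term of \eqref{complete} depends on $x$ only through $1/x$ and $1/\xb$. All multi-particle poles therefore belong to $\cN$,
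\be
\cR_j(e,e)=\lim_{x\to x_j}\big(\xb K_j^2+xK_j'^{\,2}\big)\,\cN\,.
\ee
For $n=5$ there are no non-degenerate solutions, and \eqref{NPWformula} is correct. For any $n\geq6$ consider the four-dimensional helicities $(1^+2^+3^-4^-5^-6^+\ldots n^+)$. Only one helicity of $I$ contributes to \eqref{Rfact}, and
\be\label{example}
\cR_4=\cA(5^-,6^+,\ldots,n^+,1^+,-I^-)\;\cA(I^+,2^+,3^-,4^-)\,.
\ee
This is a product of two non-vanishing MHV amplitudes. Hence $\cN\neq0$, and \eqref{NPWformula} fails for all $n\geq6$. Poles of this kind are visible in the explicit six-point results of \cite{ST,DS1}.

One might hope to absorb $\cN$ into a better kernel, independent of the hard polarizations. For $D\geq6$ and $n\geq6$ this is impossible. Put all momenta in a four-dimensional subspace, and let $e,\bar e$ be null vectors orthogonal to it with $e\cdot\bar e=1$. Choose $\ve_3=\ve_n=\bar e$, and let the other hard legs be four-dimensional gluons, with helicity $-$ for leg 5 and $+$ otherwise.

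In $\Psi_{n-1}$ the rows $\ve_3$ and $\ve_n$ vanish except in the single column that holds the polarization of leg $p$. So $\Pf'\Psi_{n-1}=0$, whatever that polarization is, and the right-hand side of \eqref{NPWformula} vanishes for every kernel. On the other hand, legs $1,2$ are now complex scalars $\phi$ and legs $3,n$ are their conjugates. We obtain
\be
\cR_4=\cA(5^-,6^+,\ldots,\bar\phi_n,\phi_1,-I^+)\;\cA(I^-,\phi_2,\bar\phi_3,4^+)\neq0\,,
\ee
again a product of MHV amplitudes. In this configuration the whole of $\cA_n^{(0)}$ comes from the non-degenerate solutions.

\section{Universal structure at all orders}\label{sec:all}

We return to arbitrary polarizations and work at finite $\eps$. We assume $e_1^2=0$ and $e_1\cdot k\neq0$. This is no restriction, because such vectors span the transverse space and the amplitude is linear in $e_1$. Nothing in this section relies on the CHY formula.

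\subsection{Deforming the collinear pair}

The field strength of leg 1 acts on vectors as $\cF v=p_1(\ve_1\cdot v)-\ve_1(p_1\cdot v)$. Since $\cF^2=0$, the map $1+c\,\cF$ is a Lorentz transformation for every $c$. The vector
\be
q=\frac{\cF p_2}{\ve_1\cdot p_2}=p_1-\tau\,\ve_1\,,\qquad
\tau=\frac{p_1\cdot p_2}{\ve_1\cdot p_2}=\frac{\eps\,k^2}{2\xb\,e_1\cdot k}\,,
\ee
is null and orthogonal to $p_1$ and $p_2$. We deform the pair according to
\be\label{shift}
\hat p_1=p_1-\zeta q\,,\qquad \hat\ve_1=\frac{\ve_1}{1-\zeta}\,,\qquad
\hat p_2=p_2+\zeta q\,,\qquad \hat\ve_2=\ve_2+\frac{\zeta\,\cF\ve_2}{\ve_1\cdot p_2}\,.
\ee
One has $\hat\ve_1\simeq-q/\tau$. In particular the pole at $\zeta=1$ is pure gauge.

We use the following result of Arkani-Hamed and Kaplan \cite{AHK}. Let two momenta be shifted by $\mp\zeta q$, with $q$ null and orthogonal to both. Let the first leg have polarization $q$, and let the polarization of the second be carried along by the Lorentz transformation generated by $p_1\wedge q$. Then the tree-level Yang-Mills amplitude falls off as $1/\zeta$, for any $D\geq4$ and any polarizations of the other legs. The gravity amplitude with polarization $q\otimes q$ falls off as $1/\zeta^2$.

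The deformation \eqref{shift} is of this type. Cauchy's theorem therefore gives the recursion \cite{BCFW}
\be\label{BCFW}
\cA_n=\sum_{j=3}^{n-1}\frac1{X_j}\sum_h\cA(j+1,\ldots,n,\hat1,-I_j^{-h})\;\cA(I_j^h,\hat2,3,\ldots,j)\,,
\ee
where the $j$-th term is evaluated at
\be\label{zetaj}
\zeta_j=\frac{X_j}{2q\cdot K_j}\,,\qquad I_j=K_j+\hat p_1\,.
\ee
As $\eps\to0$ we have $q\to xp$. The $\zeta_j$ are thus analytic in $\eps$, with
\be\label{limits}
\zeta_j\to1-\frac{x_j}{x}\,,\qquad \hat p_1\to x_j\,p\,,\qquad \hat p_2\to\xb_j\,p\,.
\ee
The vector $\hat\ve_2$ may have a simple pole in $\eps$. For $j\neq3$ this pole is pure gauge, since
\be\label{regular}
\hat\ve_2\simeq\ve_2+\frac{\zeta}{\ve_1\cdot p_2}
\left[(e_1\cdot e_2)\Big(p_1-\frac{x\,\hat p_2}{\xb+\zeta x}\Big)-(p_1\cdot\ve_2)\,\ve_1\right],
\ee
where the square bracket is of order $\eps$ and $\xb+\zeta_jx\to\xb_j\neq0$.

\subsection{Two-particle channels}

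\paragraph{The channel $j=n-1$.}
In terms of the soft factor
\be
S=\frac{\ve_1\cdot p_2}{p_1\cdot p_2}-\frac{\ve_1\cdot p_n}{p_1\cdot p_n}
\ee
one finds $\zeta_{n-1}=1/(\tau S)$ and $\hat\ve_1\cdot p_n=-S\,p_1\cdot p_n$. The deformation does not change $\cF$, so \eqref{vertex} gives
\be\label{Vn}
V(n,\hat1)\simeq-2\big[(\hat\ve_1\cdot p_n)\,\ve_n+\cF\ve_n\big]
=s_{n1}\,S\,\Big(1-\frac{\cF}{S\,p_1\cdot p_n}\Big)\ve_n\,.
\ee
The same transformation maps $p_n$ to $p_n+\hat p_1$. This channel therefore contributes $S\,\cA_{n-1}(\Phi_{n-1})$, where $\Phi_{n-1}$ consists of the legs $2,\ldots,n$ with
\be\label{Phin}
(p_2,\ve_2)\to\Big(1+\frac{\cF}{S\,p_1\cdot p_2}\Big)(p_2,\ve_2)\,,\qquad
(p_n,\ve_n)\to\Big(1-\frac{\cF}{S\,p_1\cdot p_n}\Big)(p_n,\ve_n)\,.
\ee
This is the inverse soft term that generates the MHV expansion in \cite{RSSW}.

\paragraph{The channel $j=3$.}
This channel contributes $\cA_{n-1}(\Phi_3)$, with
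\be\label{Phi3}
\Phi_3=\Big\{(\hat p_1,\hat\ve_1),\;\big(\hat p_2+p_3,\,V(\hat2,3)/s_{23}\big),\;4,\ldots,n\Big\}_{\zeta=\zeta_3}\,.
\ee

\subsection{Multi-particle channels}\label{sec:multi}

Fix $4\leq j\leq n-2$ and abbreviate $I=I_j$, $K=K_j$, $K'=K_j'$. The $j$-th term of \eqref{BCFW} resembles \eqref{Rfact}, except that $\hat p_1$ and $\hat p_2$ are not parallel. We now remove this difference.

For a null vector $v$ with $I\cdot v\neq0$ define
\be\label{Lambda}
u=\frac{p}{I\cdot p}-\frac{v}{I\cdot v}\,,\qquad Wz=u\,(I\cdot z)-I\,(u\cdot z)\,,\qquad
\Lambda_v=e^{W}=1+W+\tfrac12W^2\,.
\ee
The series terminates because $u\cdot I=I^2=0$. Using $u^2=-2\,p\cdot v/(I\cdot p\;I\cdot v)$ one checks that
\be\label{Lambdaprops}
\Lambda_vI=I\,,\qquad \Lambda_vv=\frac{I\cdot v}{I\cdot p}\;p\,,\qquad
\Lambda_vz=z-(u\cdot z)\,I\quad\text{if}\quad I\cdot z=0\,.
\ee
Null rotations about the reference vector are used in \cite{DS1} to define the path \eqref{kin}. Here the rotation is about the exchanged momentum instead.

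By \eqref{Lambdaprops}, $\Lambda_v$ fixes the momentum of the exchanged gluon and changes its polarization by a gauge transformation only. Lorentz and gauge invariance then imply that a sub-amplitude in \eqref{BCFW} is unchanged if we apply $\Lambda_v$ to all of its legs other than $I$. This holds for each helicity $h$ and for each of the two factors separately. We apply $\Lambda_{\hat p_1}$ to the first factor and $\Lambda_{\hat p_2}$ to the second.

The conditions $(K+\hat p_1)^2=(K'+\hat p_2)^2=0$ and $I=-K'-\hat p_2$ give $2I\cdot\hat p_1=-K^2$ and $2I\cdot\hat p_2=K'^{\,2}$. The rotated pair is therefore
\be
\Lambda_{\hat p_1}\hat p_1=x_j\,p^{(j)}\,,\qquad \Lambda_{\hat p_2}\hat p_2=\xb_j\,p^{(j)}\,,\qquad
p^{(j)}=\frac{K'^{\,2}-K^2}{2I\cdot p}\;p\,,
\ee
with $x_j$ given by \eqref{xj}. It is exactly collinear. Total momentum is conserved, because the rotated clusters still carry $I$ and $-I$. The rotations preserve $K^2$ and $K'^{\,2}$, so $x_j$ is also the position of the pole for the rotated hard momenta.

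We have thus reached precisely a configuration of the form \eqref{Rfact}, namely
\be\label{Phij}
\Phi_j:\quad
\begin{cases}
\text{parent momentum }p^{(j)}\text{ with polarizations }\Lambda_{\hat p_1}\hat\ve_1\text{ and }\Lambda_{\hat p_2}\hat\ve_2\,,\\
\Lambda_{\hat p_2}(p_a,\ve_a)\quad\text{for }3\leq a\leq j\,,\\
\Lambda_{\hat p_1}(p_a,\ve_a)\quad\text{for }j<a\leq n\,.
\end{cases}
\ee
Collecting all channels we obtain our main result,
\be\label{main}
\boxed{\;\cA_n=S\,\cA_{n-1}(\Phi_{n-1})+\cA_{n-1}(\Phi_3)+\sum_{j=4}^{n-2}\frac{\cR_j(\Phi_j)}{X_j}\;}
\ee
with $\Phi_{n-1}$, $\Phi_3$ and $\Phi_j$ given in \eqref{Phin}, \eqref{Phi3} and \eqref{Phij}.

\subsection{The collinear expansion}

It remains to examine \eqref{main} near $\eps=0$.

For $4\leq j\leq n-2$, eq.~\eqref{limits} shows that both rotations are analytic and equal to the identity at $\eps=0$, and that $p^{(j)}\to p$. The polarizations are analytic by \eqref{regular} and because $1-\zeta_j\to x_j/x\neq0$. The factor $S$ has a simple pole, while $\Phi_{n-1}$ is analytic by \eqref{Phin} and \eqref{regular}. In $\Phi_3$ everything is analytic except for $V(\hat2,3)$, which has at most a simple pole and enters linearly.

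In all terms the momenta tend to the same point $(p,p_3,\ldots,p_n)$, at which $\cA_{n-1}$ and the $\cR_j$ are regular. For every $l\geq0$ we therefore have
\be\label{coefficients}
\boxed{\;\cA_n^{(l)}=\left[\frac{\partial_\eps^{\,l+1}}{(l+1)!}\Big(\eps S\,\cA_{n-1}(\Phi_{n-1})+\eps\,\cA_{n-1}(\Phi_3)\Big)
+\sum_{j=4}^{n-2}\frac{\partial_\eps^{\,l}}{l!}\,\frac{\cR_j(\Phi_j)}{X_j}\right]_{\eps=0}}
\ee
By the chain rule this is \eqref{introops}. The operators are built from the maps $\Phi_j$ and the factors $S$ and $X_j$ alone, and they involve no amplitude. The series converges for small $\eps\neq0$.

Individual terms can have spurious poles in $e_1\cdot k$, which cancel in the sum. The leading order provides a check. From \eqref{regular} with $\zeta\to1$, the first term of \eqref{main} gives $\cA_{n-1}/\eps$ with polarization
\be
e_*-x^2\,\frac{e_1\cdot e_2}{e_1\cdot k}\;e_1
\ee
on leg $p$. In the second term $\hat\ve_1\to x\,e_1$ and $\eps\,V(\hat2,3)/s_{23}\to x\,(e_1\cdot e_2)\,\ve_3/(e_1\cdot k)$, up to a gauge term. The sum reproduces \eqref{estar}.

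\subsection{The sub-sub-leading order for equal polarizations}

As an example we evaluate the multi-particle terms of $\cA_n^{(1)}$ for $e_1=e_2=e$. Let $k_e=k^2e/(2e\cdot k)$ and $y=x(1-\zeta)$. The deformed pair \eqref{shift} is again of the form \eqref{kin}, with
\be
x\to y\,,\qquad k\to k(y)=\frac yx\,(k-k_e)+\frac{\bar y}{\xb}\,k_e\,,
\ee
and with the two polarizations multiplied by $x/y$ and $\bar y/\xb$. Put $k_j=k(x_j)$. To first order the $j$-th pole lies at
\be
y=x_j-\eps\,\frac{k_j\cdot K_j}{p\cdot K_j}\,,\qquad
\hat p_1=x_jp+\eps\,\kappa_j\,,\qquad \hat p_2=\xb_jp-\eps\,\kappa_j\,,\qquad
\kappa_j=k_j-\frac{k_j\cdot K_j}{p\cdot K_j}\,p\,.
\ee
Let $K_j^\perp$ be the part of $K_j$ orthogonal to $p$ and $r$, and define the generators
\be
\mathcal W_jz=\frac{\kappa_j(I_j\cdot z)-I_j(\kappa_j\cdot z)}{p\cdot K_j}\,,\qquad
\omega_jz=\frac{k_j(K_j^\perp\cdot z)-K_j^\perp(k_j\cdot z)}{p\cdot K_j}\,.
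\ee
To first order, \eqref{Lambda} gives $\Lambda_{\hat p_1}=1-\eps\mathcal W_j/x_j$ and $\Lambda_{\hat p_2}=1+\eps\mathcal W_j/\xb_j$, while $p^{(j)}=p$. On the polarizations of the pair, the $r$-components generated by $\mathcal W_j$ cancel those in \eqref{kin} and leave $\omega_j$. Thus $\Phi_j$ moves along the vector field $\delta_j$ given by $\delta_jp=0$ and
\be
\begin{aligned}
\delta_j(p_a,\ve_a)&=-\mathcal W_j(p_a,\ve_a)/x_j\quad(a>j)\,,&\qquad \delta_je_1&=-\omega_je/x_j\,,\\
\delta_j(p_a,\ve_a)&=+\mathcal W_j(p_a,\ve_a)/\xb_j\quad(3\leq a\leq j)\,,& \delta_je_2&=+\omega_je/\xb_j\,.
\end{aligned}
\ee
Expanding also the prefactor $x\bar y/(\xb\,y\,X_j)$, we find that the sum over $j$ in \eqref{coefficients} for $l=1$ is
\be
\sum_{j=4}^{n-2}\frac{x\,\xb_j}{\xb\,x_j\,X_j}
\left[\delta_j+\frac{k_j\cdot K_j}{x_j\xb_j\;p\cdot K_j}-\frac{2k\cdot K_j}{X_j}\right]\cR_j\,,
\ee
with everything evaluated at $\eps=0$.

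\subsection{The symmetric split suffices}

The definition \eqref{Rdef} uses $\cA_n^{(0)}$ as a function of $x$. The homogeneity of tree amplitudes allows us to use the single value $x=\frac12$ instead.

Take a configuration as in \eqref{Rfact} and set $\mu^2=\xb_j/x_j$. Let $L$ be the boost with $Lp=\mu\,p$ and $LI=I/\mu$ that fixes all vectors orthogonal to $p$ and $I$. In the first factor of \eqref{Rfact}, map each momentum $v$ to $\mu Lv$ and each polarization $\ve$ to $L\ve$. This fixes $I$ and sends $x_jp$ to $\xb_jp$. It also fixes the polarizations of legs $1$ and $I$, which may be chosen orthogonal to both $p$ and $I$.

An $m$-gluon amplitude has degree $4-m$ in the momenta, and here $m=n-j+2$. In the new configuration the two collinear momenta are equal, so that $K_j^2+K_j'^{\,2}=0$. The argument of section \ref{sec:poles} applies equally when this locus is approached at fixed $x=\frac12$. Hence
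\be\label{half}
\cR_j=\mu^{\,n-j-2}\,\lim\,\Big[\tfrac12\big(K_j^2+K_j'^{\,2}\big)\,\cA_n^{(0)}\big|_{x=1/2}\Big]\,,
\ee
where the limit is taken towards the new configuration.

In four dimensions none of our transformations changes the helicities of the pair. For equal helicities the only input to \eqref{main} besides $\cA_{n-1}$ is then the equal-helicity coefficient at $x=\frac12$. This is the quantity that is expressed through one-graviton amplitudes in \cite{DS2}. Equations \eqref{main} and \eqref{half} extend such a reconstruction to every $x$ and every order in $\eps$.

\section{Collinear gravitons}

Let all $\ve_a$ be null, and give the legs the polarization tensors $\ve_a\otimes\ve_a$. We normalize the amplitudes $\cM_n$ such that two legs fuse with the tensor $V\otimes V/s_{ab}$.

The channels that separate the pair are now labelled by the non-empty proper subsets $J$ of the hard legs. We replace $K_j$ by $K_J=\sum_{a\in J}p_a$ and $K_j'$ by the sum over the complement. For $2\leq|J|\leq n-4$ we define $\cR_J$ by \eqref{Rdef} from the $\eps^0$ coefficient $\cM_n^{(0)}$. The diagrammatic argument of section \ref{sec:poles} again gives \eqref{Rfact}, with graviton amplitudes.

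The deformation \eqref{shift} has no boundary term by the result quoted above. The rotations \eqref{Lambda} change the polarization tensor of the exchanged graviton only by a gauge transformation, so section \ref{sec:multi} applies as it stands. Squaring \eqref{Vn} for the two-particle channels we obtain
\be\label{gravity}
\cM_n=\sum_{b=3}^n\Big[s_{1b}\,S_b^2\,\cM_{n-1}(\Phi_b^{+})+\cM_{n-1}(\Phi_b^{-})\Big]
+\sum_{2\leq|J|\leq n-4}\frac{\cR_J(\Phi_J)}{X_J}\,.
\ee
Here $S_b$ and $\Phi_b^+$ are $S$ and \eqref{Phin} with leg $n$ replaced by $b$. The configuration $\Phi_b^-$ is \eqref{Phi3} with leg 3 replaced by $b$ and with the tensor $V\otimes V/s_{2b}$ on the fused leg.

Each term of the first sum has at most a double pole in $\eps$. So $\cM_n^{(l)}$ is given by differential operators of order at most $l+2$ on $\cM_{n-1}$ and at most $l$ on the $\cR_J$.

The residue \eqref{example} has a non-vanishing analogue with two MHV graviton amplitudes. The formula for $\cM_n^{(0)}$ in \cite{NPW} has poles only at $x=0,1$, so it too is incomplete for $n\geq6$.

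\section{The Stieberger-Taylor relations}

Formula \eqref{NPWformula} was tested in \cite{NPW} against the relations of \cite{ST}. We now show that these are blind to $\cN$. For a function $Z$ of the color ordering, the Stieberger-Taylor sum is
\be
\sum_{\rm ST}Z=\sum_{j=4}^n(-1)^{n-j}\,t_j\sum_\pi Z(1,2,3,\pi,j)\,,
\ee
where $\pi$ runs over the shuffles of $(4,\ldots,j-1)$ with $(n,\ldots,j+1)$.

Let $\PT_H$ be the Parke-Taylor factor of $(3,\ldots,n)$. The Kleiss-Kuijf identity \cite{KK} states that $\sum_\pi\PT(3,\pi,j)=(-1)^{n-j}\PT_H$. Together with $\sum_bt_b=0$ it gives
\be
\sum_{\rm ST}\PT_n=\frac{\PT_H}{\sigma_{12}\sigma_{23}}\sum_jt_j\frac{\sigma_{j3}}{\sigma_{j1}}
=-\PT_H\,\frac{\sigma_{13}}{\sigma_{12}\sigma_{23}}\,F(\sigma_1)\,.
\ee
This vanishes on every non-degenerate solution, so $\sum_{\rm ST}\cN=0$. On the degenerate solutions the same steps give
\be
\sum_{\rm ST}\PT_{n-1}=-\PT_H\,F(\rho)=0\,,\qquad
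\sum_{\rm ST}\frac{\PT_{n-1}}{\sigma_{j\rho}}=\PT_H\Big(\cP_2-\frac{F(\rho)}{\sigma_{\rho3}}\Big)=\PT_H\,\cP_2\,.
\ee
These two identities were checked through $n=7$ in \cite{NPW} and conjectured beyond. Inserting them into \eqref{complete} we find, for all $n$,
\be
\sum_{\rm ST}\cA_n^{(0)}=\frac1x\int d\mu_{n-1}\;\PT_H\,E\;\Pf'\Psi_{n-1}\,.
\ee
The integral is the one-graviton EYM amplitude \cite{CHYEYM}, in agreement with the string derivation \cite{STdisk}.

Equation \eqref{complete} also accounts for the counting in \cite{DS2}. At $x=\frac12$ the kernel is proportional to $E$. Moreover, the exchange $\sigma_1\leftrightarrow\sigma_2$ pairs up the non-degenerate solutions and leaves $\Pf'\Psi_n$ invariant. The sub-leading coefficients of all hard orderings are therefore combinations of $(n-4)!$ values of $E\,\Pf'\Psi_{n-1}$ and $\frac12(n-5)(n-4)!$ values of $\Pf'\Psi_n$, with weights that depend only on the Mandelstam invariants. These are exactly the numbers of EYM amplitudes and of higher-derivative corrections in the basis of \cite{DS2}.

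\section{Conclusions and Outlook}

We have expressed every term in the collinear expansion of a tree-level gluon or graviton amplitude through the lower-point amplitude and the multi-particle residues of the finite term, see \eqref{coefficients} and \eqref{gravity}. The relation is linear, and it holds for all polarizations and in any dimension. It rests on the fact that the translations in the little group of a massless particle act trivially on its states, which lets us align the pair separately in each channel.

In the CHY formula the residues are carried by the solutions whose collinear punctures stay apart. Keeping them gives the complete sub-leading formula \eqref{complete}. We have derived that formula only for equal polarizations. For the others, the degenerate solutions generate further operators on the $(n-1)$-punctured sphere, which we have not worked out.

Several questions remain. All our results are at tree level, and the alignment would have to be modified for massive exchanges or for cuts. It would be interesting to know whether a limit with more collinear legs is likewise fixed by finitely many of its terms. Finally, a Mellin transform of \eqref{coefficients} should describe the regular terms of the celestial operator product beyond the MHV sector, with the $\cR_j$ as the only additional data.

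\appendix
\section{The Pfaffian on the degenerate solutions}

We derive \eqref{Pfexp} from the free-fermion form of the Pfaffian \cite{MS}. Let $\langle\psi^\mu(\sigma)\psi^\nu(\sigma')\rangle=2\eta^{\mu\nu}/(\sigma-\sigma')$, with no contractions within a leg. For $i=1,2$ put $a_i=p_i\cdot\psi(\sigma_i)$, $b_i=\ve_i\cdot\psi(\sigma_i)$ and $Y_i=Y_{\ve_i}(\sigma_i)$. By Wick's theorem and \eqref{products},
\be
\Pf'\Psi_n=\langle U_1U_2\,\mathcal H\rangle\,,\qquad
U_1=-\frac{2w}{x\xi}+Y_1+a_1b_1\,,\qquad U_2=-\frac{2w}{\xb\xi}+Y_2+a_2b_2\,.
\ee
The factor $\mathcal H$ contains the hard legs. It depends on the pair only through the entries $(p_a,\ve_a)$, and it equals its $(n-1)$-point value up to $\cO(2)$. Likewise $\Pf'\Psi_{n-1}=\langle(E+\Theta)\mathcal H\rangle$, with $\Theta=(p\cdot\psi)(e\cdot\psi)$ inserted at $\rho$.

The contractions within the pair are
\be
\langle b_1a_2\rangle=-\frac{2w}{x\xi}\,,\qquad \langle a_1b_2\rangle=\frac{2w}{\xb\xi}\,,\qquad
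\langle a_1a_2\rangle=\frac s\xi\,,\qquad \langle b_1b_2\rangle=0\,.
\ee
The double contraction cancels the product of the two explicit poles. What remains is
\be\label{wick}
U_1U_2=(Y_1+a_1b_1)(Y_2+a_2b_2)
-\frac{2w}{x\xb\,\xi}\Big[xY_1+\xb Y_2+(a_1+a_2)(xb_1+\xb b_2)\Big]-\frac s\xi\,b_1b_2\,,
\ee
where the fermions on the right are contracted with $\mathcal H$ only and may be Taylor expanded around $\rho$.

The last term is $\cO(2)$, since $b_1-b_2$ is of order $\eps$ and the $b_i$ anticommute. In the square bracket all first-order terms cancel, which leaves $E+\Theta+\cO(2)$. For the first term we have, up to $\cO(2)$,
\be
\begin{aligned}
Y_1&=E+\xb\,\xi E'-\frac{2w}{x}\,Y_r\,,&\qquad a_1b_1&=x\,\Theta+\Delta\,,\\
Y_2&=E-x\,\xi E'+\frac{2w}{\xb}\,Y_r\,,& a_2b_2&=\xb\,\Theta-\Delta\,,
\end{aligned}
\ee
with $\Delta=x\xb\,\xi\,\Theta'+\eps\,(k\cdot\psi)(e\cdot\psi)-2w\,(p\cdot\psi)(r\cdot\psi)$. Every term of $\Delta$ contains an undifferentiated $p\cdot\psi$ or $e\cdot\psi$, so $\Theta^2=\Theta\Delta=0$. Using $\xb^2-x^2=\xb-x$ we get
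\be
(Y_1+a_1b_1)(Y_2+a_2b_2)=\left[E+(\xb-x)\Big(\xi E'-\frac{2w}{x\xb}\,Y_r\Big)\right](E+\Theta)+\cO(2)\,.
\ee
Inserting this into \eqref{wick} proves \eqref{Pfexp}.

\end{document}
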